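\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Doubly transitive lines: A short proof of the Higman Pair Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Higman Pair Theorem of Iverson and Mixon matches linearly dependent doubly transitive lines in complex space with the primitive idempotents of certain Gelfand pairs.
We prove both directions using only linear algebra and cosets, with no appeal to Schur covers, induced characters, or roux.
We also amend two details of the original statement, and we show that both amendments are forced.
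\end{abstract}

\section{Introduction}
\label{sec.intro}

Let $\mathscr{L}=\{\ell_i\}_{i\in[n]}$ be a sequence of one-dimensional subspaces of $\mathbb{C}^d$, where $[n]:=\{1,\ldots,n\}$.
A permutation $\sigma$ of $[n]$ is an \textbf{automorphism} of $\mathscr{L}$ if some unitary $Q$ satisfies $Q\ell_i=\ell_{\sigma(i)}$ for every $i$.
The lines are \textbf{doubly transitive} if their automorphisms act transitively on ordered pairs of distinct indices.
When such lines span $\mathbb{C}^d$ and $n>d$, they form an optimal packing in projective space~\cite{Creignou:07,IversonM:22}.
Iverson and Mixon discovered that they are governed by a class of Gelfand pairs, which they called Higman pairs.
The proof of this correspondence is divided between two papers~\cite{IversonM:22,IversonM:24}, each of which develops its own machinery.
The present paper gives a direct proof of the whole correspondence.

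We fix notation in Subsection~\ref{subsec.preliminaries}, and we state the theorem in Subsection~\ref{subsec.main} after a small example that displays the main idea.
Subsection~\ref{subsec.context} compares our argument with earlier ones, and Subsection~\ref{subsec.outline} describes the later sections.

\subsection{Preliminaries}
\label{subsec.preliminaries}

\subsubsection{Lines and Gram matrices}

Our inner product is $\langle x,y\rangle=y^*x$.
A \textbf{representative} of a line is a nonzero vector in that line, and the \textbf{Gram matrix} of the columns of a matrix $\Phi$ is $\Phi^*\Phi$.
The \textbf{phase} of a nonzero complex number $z$ is $z/|z|$.
We write $C_r$ for the group of complex $r$th roots of unity, and also for the corresponding group of scalar matrices.

\subsubsection{Association schemes}

We need very little from this theory; a general reference is~\cite{BannaiI:84}.
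Let $H$ be a subgroup of a finite group $G$.
For $g\in G$, define a matrix $A_g$ with rows and columns indexed by $G/H$:
\[
(A_g)_{xH,yH}
:=\left\{\begin{array}{ll}
1&\text{if }x^{-1}y\in HgH;\\
0&\text{otherwise.}
\end{array}\right.
\]
Then $A_g=A_{g'}$ exactly when $HgH=Hg'H$, and $A_g^\top=A_{g^{-1}}$.
The distinct $A_g$'s are the \textbf{adjacency matrices} of the \textbf{association scheme} of $(G,H)$.
They indicate the orbits of $G$ on pairs of cosets, so they have disjoint supports, and their span $\mathscr{A}$ is the $*$-algebra of all matrices that commute with the permutation matrices $\pi(g)\colon e_{xH}\mapsto e_{gxH}$.
A member of $\mathscr{A}$ \textbf{carries} the scheme if its coefficients in the basis of adjacency matrices are distinct.

A \textbf{primitive idempotent} is a minimal nonzero orthogonal projection in $\mathscr{A}$.
If $\mathscr{A}$ is commutative, then $(G,H)$ is a \textbf{Gelfand pair}.
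In that case, the primitive idempotents form a basis of $\mathscr{A}$ by the spectral theorem, and each of them satisfies $P\mathscr{A}=\mathbb{C}P$.

\subsection{Motivating example and main results}
\label{subsec.main}

Consider the six unit vectors at the vertices of a regular hexagon in $\mathbb{R}^2\subseteq\mathbb{C}^2$.
They consist of two representatives from each of three doubly transitive lines.
Let $G$ be the dihedral group of order $12$, and let $H$ be the stabilizer of a vertex $v$.
There are four double cosets $HgH$, and $\langle gv,v\rangle$ takes the values $1$, $\frac12$, $-\frac12$ and $-1$ on them.
Thus, a single inner product identifies the double coset, which is to say that the Gram matrix of the hexagon carries the scheme of $(G,H)$.
We will see that the same thing happens for general doubly transitive lines once $G$ is chosen well.
Each axiom in the following definition then takes one line to check.

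\begin{definition}[Definition~1.2 in~\cite{IversonM:22}]
Let $H$ be a proper subgroup of a finite group $G$, and put $K=N_G(H)$.
Then $(G,H)$ is a \textbf{Higman pair} if the following hold for some $b\in G\setminus K$, called a \textbf{key}:
\begin{itemize}
\item[(H1)] the action of $G$ on $G/K$ is doubly transitive,
\item[(H2)] the group $K/H$ is abelian,
\item[(H3)] $Hb^{-1}H=HbH$,
\item[(H4)] if $a\in K$, then $aba^{-1}\in HbH$, and
\item[(H5)] if $a\in K$ and $ab\in HbH$, then $a\in H$.
\end{itemize}
Its \textbf{parameters} are $n:=[G:K]$ and $r:=[K:H]$.
\end{definition}

\begin{theorem}[Higman Pair Theorem]\
\label{thm.main}
\begin{itemize}
\item[(a)]
Suppose $n$ doubly transitive lines span $\mathbb{C}^d$, where $n>d\geq2$.
Then for some $r$, there exist a Higman pair with parameters $(n,r)$ and a choice of $r$ equal-norm representatives from each line whose Gram matrix both carries the scheme of that pair and is a primitive idempotent for it.
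\item[(b)]
Let $(G,H)$ be a Higman pair with parameters $(n,r)$.
Then $(G,H)$ is a Gelfand pair.
Each of its primitive idempotents $P$ is the Gram matrix of $r$ equal-norm representatives from each of $n$ lines that span $\mathbb{C}^d$, where $d<n$.
These lines are indexed by $G/N_G(H)$, and $G$ acts on this index set by automorphisms, so the lines are doubly transitive.
Every entry of $P$ is nonzero, and its phase lies in $C_r\cup(-C_r)$, which equals $C_r$ when $r$ is even.
\end{itemize}
\end{theorem}

This is Theorem~1.3 in~\cite{IversonM:22}, with two amendments.
First, part (a) is stated there for $n\geq3$ and $n>d$.
Our hypothesis says the same thing for distinct lines, and it omits only the case $d=1$ of one line repeated $n$ times.
Second, part (b) is stated there with all phases in $C_r$, even for odd $r$.
In both places, the literal statement is false:

\begin{proposition}\
\label{prop.forced}
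\begin{itemize}
\item[(a)]
No Gram matrix of equal-norm vectors in $\mathbb{C}^1$ carries the scheme of a Higman pair.
\item[(b)]
For a Higman pair with $r$ odd, exactly half of the primitive idempotents have all of their phases in $C_r$.
\end{itemize}
\end{proposition}

For instance, when $n\geq 3$, the Higman pair $(S_n,S_{n-1})$ has $r=1$, and its primitive idempotents are $J/n$ and $I-J/n$, where $J$ is the all-ones matrix.
The second of these has negative entries.
The first shows that when $d=1$, all of Theorem~\ref{thm.main}(a) remains true except for the claim about carrying the scheme.

\subsection{Context}
\label{subsec.context}

Reading an association scheme from the inner products of a set of vectors is a technique of Delsarte, Goethals and Seidel~\cite{DelsarteGS:77}.
Iverson and Mixon prove Theorem~\ref{thm.main}(a) in Section~4 of~\cite{IversonM:24}, as part of a method that recovers lines from an abstract permutation group by way of its Schur covers.
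The idea of adjoining roots of unity to a group in order to obtain a key is theirs.
Dempwolff and Kantor~\cite[Section~2.3]{DempwolffK:23} work inside the unitary group, as we do.
They show that a unitary fixing every line is scalar, they obtain a finite doubly transitive group from the finiteness of a commutator subgroup, and they prove its irreducibility with Mackey's theorem and Frobenius reciprocity.
They do not treat Higman pairs.

Our proof of (a) instead takes $G$ to be the set of all unitaries $Q$ that permute the lines and satisfy $Q^r=I$, where $r=d\cdot n!$.
One determinant shows that this set is a group, and it already contains a key and all the scalars we need.
Normalizing by determinants is classical (see~\cite{BarreraODE:24} for a recent use in combinatorics), and the fact that a power map on a central extension can be a homomorphism goes back to Schur.
For irreducibility, we adapt the invariance argument that Iverson and Mixon apply to the square of the Gram matrix in Lemma~1.1 of~\cite{IversonM:22}.

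The proof of Theorem~\ref{thm.main}(b) in~\cite{IversonM:22} converts a Higman pair into a matrix over a group ring, called a roux.
It then finds every primitive idempotent from the Fourier transform of the roux parameters, checks their orthogonality, and invokes a theorem of~\cite{IversonJM:20} to produce the group action.
The eigenmatrices in~\cite{GavrilyukLMS:25} are derived from the same formulas.
Our Lemma~\ref{lem.algebra} is a matrix form of the double coset description in Lemma~2.6 of~\cite{IversonM:22}, and the shape of the idempotent in our Lemma~\ref{lem.idempotent} appears in Theorem~2.8 of that paper.
The simplification is that the idempotents never need to be found: everything follows from the linear independence of two matrices.

\subsection{Outline}
\label{subsec.outline}

Sections~\ref{sec.pairs} and~\ref{sec.lines} prove parts (a) and (b) of Theorem~\ref{thm.main}.
They are independent of each other, and they use no results beyond the standard facts in Subsection~\ref{subsec.preliminaries}.
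Section~\ref{sec.summary} contains a summary and the proof of Proposition~\ref{prop.forced}.

\section{Higman pairs from lines}
\label{sec.pairs}

In this section, $\{\ell_i\}_{i\in[n]}$ are doubly transitive lines that span $\mathbb{C}^d$, with $n>d\geq2$.
By double transitivity, the modulus $\mu$ of the inner product between unit vectors in $\ell_i$ and $\ell_j$ is the same for all $i\neq j$.
We have $\mu>0$ since $n>d$, and $\mu<1$ since $d\geq2$.
In words, the lines are distinct and no two are orthogonal.

Let $U$ be the group of all unitaries that permute the lines.
Fix a unit vector $v\in\ell_1$, put $r:=d\cdot n!$, and define
\[
G:=\{Q\in U:Q^r=I\},
\qquad
K:=\{g\in G:g\ell_1=\ell_1\},
\qquad
H:=\{g\in G:gv=v\}.
\]

\begin{lemma}\
\label{lem.group}
\begin{itemize}
\item[(a)] $G$ is a finite group that acts doubly transitively on the lines.
\item[(b)] $H$ is normal in $K$ with $K/H\cong C_r$, and $H$ is transitive on $\{\ell_2,\ldots,\ell_n\}$.
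\item[(c)] There exists $b\in G\setminus K$ with $b^2\in H$.
\end{itemize}
\end{lemma}

\begin{proof}
A unitary that fixes every line is scalar, since its eigenspaces are orthogonal while no two of the lines are.
Hence, each $Q\in U$ satisfies $Q^{n!}=cI$ for some $c$.
Taking determinants gives $c^d=(\det Q)^{n!}$, that is,
\[
Q^r=(\det Q)^{n!}I.
\]
Thus, $G$ is the kernel of the homomorphism $Q\mapsto(\det Q)^{n!}$ on $U$.
It is doubly transitive since every member of $U$ can be rescaled to have determinant $1$, and it is finite since the kernel of its action on the lines is $C_r$.
This gives (a).

For (b), define $\chi$ on $K$ by $av=\chi(a)v$.
Since $a^r=I$, this is a homomorphism $K\to C_r$.
Its kernel is $H$, and it restricts to the identity on $C_r\leq K$.
Therefore, $K/H\cong C_r$ and $K=C_rH$.
Now $K$ is transitive on $\{\ell_2,\ldots,\ell_n\}$ by (a), and scalars fix every line, so $H$ is transitive as well.

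For (c), take $b\in U$ that interchanges $\ell_1$ and $\ell_2$, and rescale it so that $b^2v=v$.
Since $r$ is even, the scalar matrix $b^r$ fixes $v$.
Hence, $b^r=I$ and $b\in G$.
\end{proof}

The next lemma generalizes our observation about the hexagon.

\begin{lemma}
\label{lem.cosets}
For $g,g'\in G$, we have $HgH=Hg'H$ if and only if $\langle gv,v\rangle=\langle g'v,v\rangle$.
\end{lemma}

\begin{proof}
($\Rightarrow$)
This holds because $H$ consists of unitaries that fix $v$.

($\Leftarrow$)
Since $\mu<1$, the lines $g\ell_1$ and $g'\ell_1$ either both equal $\ell_1$ or both differ from it.
In either case, Lemma~\ref{lem.group}(b) provides $h\in H$ and a scalar $\zeta$ with $hgv=\zeta g'v$.
Taking the inner product with $v$ gives $\langle gv,v\rangle=\zeta\langle g'v,v\rangle$.
These inner products are equal and nonzero, so $\zeta=1$ and $hg\in g'H$.
\end{proof}

\begin{lemma}
\label{lem.scalar}
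Every operator $T$ on $\mathbb{C}^d$ that commutes with $G$ is scalar.
\end{lemma}

\begin{proof}
For representatives $x\in\ell_i$ and $y\in\ell_j$ with $i\neq j$, consider the ratio $\langle Tx,y\rangle/\langle x,y\rangle$.
It does not change if we rescale $x$ or $y$, or if we apply a member of $G$ to both.
By double transitivity, it is a constant $c$.
Thus, $(T-cI)\ell_i$ is orthogonal to every $\ell_j$ with $j\neq i$.
Since $n>d$, these $n-1$ lines span $\mathbb{C}^d$ for some $i$, and hence for every $i$ by transitivity.
It follows that $T-cI$ vanishes on every line, and so $T=cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
If $g\in G$ normalizes $H$, then $H$ fixes $gv$, and hence the line $g\ell_1$.
Since $n\geq3$, Lemma~\ref{lem.group}(b) shows that $H$ fixes none of $\ell_2,\ldots,\ell_n$, so $g\in K$.
Thus, $N_G(H)=K$.
Now (H1), (H2) and (H3) follow from parts (a), (b) and (c) of Lemma~\ref{lem.group}, the last because $b^{-1}\in bH$.
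For $a\in K$, we have $a^*v=a^{-1}v=\overline{\chi(a)}v$, and so
\[
\langle aba^{-1}v,v\rangle=\langle bv,v\rangle,
\qquad
\langle abv,v\rangle=\chi(a)\langle bv,v\rangle.
\]
Since $\langle bv,v\rangle\neq0$, Lemma~\ref{lem.cosets} turns these equations into (H4) and (H5).
Therefore, $(G,H)$ is a Higman pair with parameters $(n,r)$.

Let $\Phi$ be the matrix whose column at $xH\in G/H$ is $\sqrt{d/(rn)}\,xv$.
This selects $r$ equal-norm representatives from each line.
Their Gram matrix is
\[
P:=\Phi^*\Phi=\frac{d}{rn}\sum_{HgH}\langle gv,v\rangle A_g,
\]
which carries the scheme by Lemma~\ref{lem.cosets}.
Next, $g\Phi=\Phi\pi(g)$ for every $g\in G$.
Hence, for every $M\in\mathscr{A}$, the operator $\Phi M\Phi^*$ commutes with $G$, and it is scalar by Lemma~\ref{lem.scalar}.
In particular, $\Phi\Phi^*$ is scalar with trace $d$, so $\Phi\Phi^*=I$ and $P$ is an orthogonal projection.
Finally, any projection $M\in\mathscr{A}$ below $P$ satisfies $M=PMP=\Phi^*(\Phi M\Phi^*)\Phi\in\mathbb{C}P$, so $P$ is primitive.
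\end{proof}

\section{Lines from Higman pairs}
\label{sec.lines}

In this section, $(G,H)$ is any Higman pair, with key $b$ and parameters $(n,r)$.
Put $K:=N_G(H)$ and $B:=A_b$.
For $a\in K$, we have $HaH=aH$, so $A_a$ is the permutation matrix with ones at the positions $(xH,xaH)$.
Consequently,
\begin{equation}
\label{eq.product}
A_aA_g=A_{ag},
\qquad
A_gA_a=A_{ga},
\qquad
(a\in K,~g\in G).
\end{equation}
Indeed, $(A_aA_g)_{xH,yH}=(A_g)_{xaH,yH}$ equals $1$ exactly when $x^{-1}y\in aHgH=HagH$, and the second identity follows from the first by transposition.

\begin{lemma}
\label{lem.algebra}
The algebra $\mathscr{A}$ is commutative, and $B$ is symmetric.
The adjacency matrices are $A_a$ and $A_aB$ for $aH\in K/H$, and these $2r$ matrices are distinct.
\end{lemma}

\begin{proof}
We read the axioms through~\eqref{eq.product}.
For $a\in K$, the matrices $A_a$ commute with each other by (H2) and with $B$ by (H4).
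By (H1), $G$ is the disjoint union of $K$ and $KbK$, so every adjacency matrix has the form $A_a$ or $A_aBA_{a'}=A_{aa'}B$ with $a,a'\in K$, and none has both forms.
In particular, $\mathscr{A}$ is commutative.
By (H3), $B$ is symmetric.
Finally, $A_aB=A_{a'}B$ implies $A_{a^{-1}a'b}=B$, and then $aH=a'H$ by (H5).
\end{proof}

\begin{lemma}
\label{lem.idempotent}
Let $P$ be a primitive idempotent of rank $d$.
Then $d<n$, and there are a character $\chi\colon K/H\to C_r$ and real numbers $s>0$ and $t\neq0$ such that $PA_a=\chi(a)P$ for every $a\in K$, and
\begin{equation}
\label{eq.idempotent}
P=sE+tEB,
\qquad\text{where}\qquad
E:=\frac{1}{r}\sum_{aH\in K/H}\overline{\chi(a)}A_a.
\end{equation}
\end{lemma}

\begin{proof}
Since $P\mathscr{A}=\mathbb{C}P$, the equation $PA_a=\chi(a)P$ defines a function $\chi$ on $K/H$, which is a homomorphism by~\eqref{eq.product}.
Its values lie in $C_r$ since $|K/H|=r$.
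It follows that $E$ is an orthogonal projection with $EA_a=\chi(a)E$ and $PE=P$.
Every adjacency matrix other than $I$ has zero diagonal, so $\operatorname{rank}E=\operatorname{tr}E=n$ and $\operatorname{tr}(EB)=0$.

Expand $P$ in the basis of Lemma~\ref{lem.algebra} and multiply by $E$ to get $P=sE+tEB$ for some scalars $s$ and $t$.
By the same lemma, $E$ and $EB$ are self-adjoint and linearly independent.
Hence, $s$ and $t$ are real.
Furthermore, $P\neq E$, because $PB\in\mathbb{C}P$ while $EB\notin\mathbb{C}E$.
Thus, $P$ is a nonzero projection strictly below $E$, which forces both $d<n$ and $t\neq0$.
Taking traces gives $s=d/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
By Lemma~\ref{lem.algebra}, $(G,H)$ is a Gelfand pair.
Let $P$ be a primitive idempotent, and apply Lemma~\ref{lem.idempotent}.
By~\eqref{eq.idempotent} and Lemma~\ref{lem.algebra}, each entry of $P$ has the form $s\overline{\chi(a)}/r$ or $t\overline{\chi(a)}/r$, which gives the claim about phases.

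The columns $\varphi_{xH}$ of $P$ have Gram matrix $P^*P=P$, and they span the range of $P$, which we identify with $\mathbb{C}^d$.
They all have squared norm $s/r$.
Comparing columns in $PA_a=\chi(a)P$ gives $\varphi_{xH}=\chi(a)\varphi_{xaH}$ for $a\in K$.
Thus, the line $\ell_{xK}:=\mathbb{C}\varphi_{xH}$ depends only on $xK$, and we have $r$ representatives from each of $n>d$ lines.
Finally, each $\pi(g)$ commutes with $P$, so it restricts to a unitary on $\mathbb{C}^d$ that sends $\varphi_{xH}$ to $\varphi_{gxH}$, and hence $\ell_{xK}$ to $\ell_{gxK}$.
This action is doubly transitive by (H1).
\end{proof}

\section{Summary and remaining proofs}
\label{sec.summary}

Each direction of the Higman Pair Theorem rests on one observation.
Given lines, the unitary symmetries with $Q^r=I$ form a group whose double cosets are separated by an inner product.
Given a Higman pair, each primitive idempotent lies strictly below a projection of rank $n$.
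The identity $\Phi\Phi^*=I$ in Section~\ref{sec.pairs} also recovers the fact that the lines are spanned by an equiangular tight frame.
We made no attempt to minimize $r$, and the methods of~\cite{IversonM:22,IversonM:24} are still the ones to use for computing the dimensions $d$ or for classifying the lines.

It remains to justify our two amendments to the statement.

\begin{proof}[Proof of Proposition~\ref{prop.forced}]
For (a), suppose the scalars $\{u_x\}_{x\in G/H}$ have equal modulus, and that the Gram matrix $(\overline{u_x}u_y)_{x,y}$ carries the scheme of a Higman pair $(G,H)$ with key $b$.
The diagonal value occurs nowhere off the diagonal, so the $u_x$'s are distinct.
Then the entries in each row are distinct, so $A_b$ has only one nonzero entry in each row.
This means $HbH=bH$, and so $b$ normalizes $H$, a contradiction.

For (b), write a primitive idempotent $P$ as in~\eqref{eq.idempotent}.
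If $t>0$, then all of its phases lie in $C_r$.
If $t<0$, then $P_{H,bH}=t/r$ has phase $-1$, which lies outside $C_r$ since $r$ is odd.
The algebra $E\mathscr{A}=\operatorname{span}\{E,EB\}$ has dimension $2$, so $E$ is the sum of exactly two primitive idempotents, namely, $P$ and $E-P=(1-s)E-tEB$.
This divides the primitive idempotents into pairs with opposite signs of $t$.
\end{proof}

\end{document}
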